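\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{notation}[definition]{Notation}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tw}{tw}
\newcommand{\md}{\Delta^{-}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\vG}{\vec G}
\newcommand{\vH}{\vec H}

\begin{document}

\title{Star Contractions and Classes with Bounded Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ne\v set\v ril and Ossona de Mendez
that characterizes bounded expansion by low tree-width, low tree-depth and
$p$-centered colorings, by lexicographic products, and by transitive
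fraternal augmentations. The difficult implication is reduced to one
elementary lemma: a $(p+1)$-centered coloring of a graph is obtained as a
product of $p$-centered colorings of the graph and of a few of its
contractions along star forests.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The method is already visible for star colorings. Suppose that a graph is
properly colored and that a path $a\,b\,a'\,b'$ carries only two colors.
If $a'$ is contracted into $b$, then $b$ and $b'$ become adjacent, and any
proper coloring of the contracted graph tells them apart. All the edges of
a star forest can be contracted at once, and a sparse graph is covered by
few star forests. So the star chromatic number should be bounded whenever
contractions of star forests stay sparse. Ne\v set\v ril and Ossona de
Mendez proved this in \cite{NO03}.

Proper colorings and star colorings are the cases $p=2$ and $p=3$ of
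\emph{$p$-centered colorings}, in which every connected subgraph with fewer
than $p$ colors has a color that occurs only once. For proper minor closed
classes, such colorings with a bounded number of colors were found in
\cite{NO06}. That proof used the low tree-width colorings of DeVos et
al.\ \cite{DeVos}, and hence the graph minor structure theorem. The exact
range of the phenomenon was determined soon afterwards.

\begin{theorem}[Ne\v set\v ril and Ossona de Mendez \cite{Grad}]
\label{thm:core}
A class $\cC$ has bounded expansion if and only if, for every $p$, the
graphs of $\cC$ have $p$-centered colorings with a bounded number of colors.
\end{theorem}

This is the core of the main result of \cite{Grad}, its Theorem~8.1, which
lists nine equivalent conditions. The difficulty lies in constructing the
colorings, and two routes are in use.

The original route first shows, through seven auxiliary lemmas, that
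bounded expansion survives the lexicographic product with a fixed complete
graph. It then iterates transitive fraternal augmentations, and finally
builds rooted trees inside them. Har-Peled and Quanrud \cite{HQ} replaced
the first step by a random sampling argument. The last step can be replaced
by a passage from augmentations to vertex orders \cite{GKS}.

The second route, due to Zhu \cite{Zhu}, uses the generalized coloring
numbers of Kierstead and Yang \cite{KY} and has become the standard one
(see the survey \cite{Sie}, and \cite{Strong} for recent work on these
numbers). In its streamlined form it has three steps. One bounds the
admissibility, by extracting a dense shallow minor from a system of
overlapping fans of paths \cite{Dvo,GKRSS}. One then bounds the weak
coloring numbers in terms of the admissibility \cite{Dvo}. Last, one colors
greedily along an order that is good for radius $2^{p-2}$, and proves that
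the result is $p$-centered \cite{Zhu}.

Both routes build an auxiliary structure, an augmentation or an order, that
controls all paths up to some length. We show that no such structure is
needed, because the contraction argument for star colorings extends to an
induction on $p$. If a connected set has exactly $p$ colors in a suitable
product coloring, then contracting a star forest through any one of its
edges merges two of these colors. Induction gives a uniquely colored vertex
in the contracted graph, and this vertex lifts back. This is
Lemma~\ref{lem:key}. Its closest predecessor is the result of \cite{NO03},
which is essentially its case $p=2$. Products of colorings are also used,
for subgraphs rather than contractions, in \cite{NO06} and
\cite[Lemma~3.6]{Grad}. To our knowledge the induction step for general $p$
is new.

The same lemma removes the difficulty from the other conditions of the
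theorem. In particular, stability under lexicographic products turns from
the main tool into a corollary. The remaining arguments are short variants
of known ones. We prove them in full and credit them where they occur. The
only results assumed in the proof are three textbook properties of
tree-width.

Sections~\ref{sec:col} and~\ref{sec:grad} contain the definitions and the
easy half of Theorem~\ref{thm:core}. Section~\ref{sec:key} contains the
other half. Products and augmentations are treated in
Sections~\ref{sec:lex} and~\ref{sec:aug}. The nine conditions are collected
in Section~\ref{sec:cncl} as Theorem~\ref{thm:main}. Two of them need
conventions that \cite{Grad} leaves implicit; we state these and show by
examples that they are necessary.

\section{Low tree-width, low tree-depth and $p$-centered colorings}
\label{sec:col}

Graphs are finite and simple. A set of vertices is \emph{connected} if it
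is nonempty and induces a connected subgraph. The \emph{tree-depth}
$\td(G)$ is the least $h$ for which there is a rooted forest on $V(G)$,
with at most $h$ vertices on each root-to-leaf path, such that every edge
of $G$ joins a vertex to one of its ancestors. About the tree-width
$\tw(G)$ we use that it does not increase under taking minors, that
$|E(G)|\le\tw(G)\,|V(G)|$, and that $\tw(G)\le\td(G)-1$.

\begin{definition}
Let $\chi_p(G)$ be the least number of colors in a vertex coloring of $G$
in which, for all $i\le p$, any $i$ color classes induce a graph of
tree-depth at most $i$. A class has \emph{low tree-depth colorings} if, for
each $p$, its graphs have such colorings with a bounded number of colors.
\emph{Low tree-width colorings} are defined likewise, with tree-width at
most $i-1$ in place of tree-depth at most $i$.
\end{definition}

\begin{definition}
A vertex coloring is \emph{$p$-centered} if, on every connected set that
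carries fewer than $p$ colors, some color occurs exactly once.
\end{definition}

This is the convention of \cite{Grad}; many later papers shift $p$ by one.
The $2$-centered colorings are exactly the proper ones, and every
$(p+1)$-centered coloring is $p$-centered.

\begin{lemma}[\cite{NO06}]
\label{lem:td}
In a $(p+1)$-centered coloring, any $i\le p$ color classes induce a graph
of tree-depth at most $i$, and hence of tree-width at most $i-1$.
\end{lemma}

\begin{proof}
In each component of the induced graph, take as root a vertex whose color
is not repeated in that component. The rest of the component carries at
most $i-1$ colors, so induction on $i$ applies.
\end{proof}

\section{Shallow minors and the grad}
\label{sec:grad}

\begin{definition}
A graph $H$ is a \emph{depth-$r$ minor} of $G$ if there are disjoint
\emph{branch sets} $B_x\subseteq V(G)$ with \emph{centers} $c_x\in B_x$,
for $x\in V(H)$, such that
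\begin{itemize}
\item every vertex of $B_x$ is at distance at most $r$ from $c_x$ in
$G[B_x]$;
\item for every edge $xy$ of $H$, some edge of $G$ joins $B_x$ to $B_y$.
\end{itemize}
The \emph{grad} $\nabla_r(G)$ is the maximum of $|E(H)|/|V(H)|$ over the
nonempty depth-$r$ minors $H$ of $G$. A class has \emph{bounded expansion}
if each $\nabla_r$ is bounded on it.
\end{definition}

\begin{notation}
For each edge $xy$ of a depth-$r$ minor we fix a \emph{link}: a path from
$c_x$ to $c_y$, with at most $2r+1$ edges, that runs first in $B_x$ and
then in $B_y$.

Directed graphs have no loops or parallel arcs, but may have opposite arcs.
We write $G$ for the simple graph underlying $\vG$, and $\md(\vG)$ for the
maximum indegree. When $\md(\vG)\le k$, we give the arcs entering each
vertex distinct \emph{numbers} from $\{1,\dots,k\}$.
\end{notation}

We need two standard facts.

\begin{fact}
\label{fact:deg}
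If $\nabla_0(G)\le d$, then $G$ has an orientation with indegrees at most
$2d$ and a proper coloring with at most $2d+1$ colors.
\end{fact}

\begin{proof}
Remove a vertex of degree at most $2d$ and use induction. Then direct the
edges at this vertex towards it, and give it a color missing from its
neighbors.
\end{proof}

\begin{fact}
\label{fact:minor}
If $\cC$ has bounded expansion, then so has the class $\cC^*$ of all
depth-$1$ minors of graphs of $\cC$.
\end{fact}

\begin{proof}
Let $H$ be a depth-$1$ minor of $G$. In a depth-$r$ minor of $H$, replace
each branch set $A$ by $\bigcup_{x\in A}B_x$. Since the links of $H$ have
at most three edges, this union induces a graph of radius at most $3r+1$.
Thus $\nabla_r(H)\le\nabla_{3r+1}(G)$.
\end{proof}

The next lemma follows the counting in \cite[Lemma~4.1]{Grad}, but applies
it directly to tree-width.

\begin{lemma}
\label{lem:tw}
A class with low tree-width colorings has bounded expansion.
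\end{lemma}

\begin{proof}
Fix $r$ and put $p=2r+2$. Color a graph $G$ of the class from a set of
$N\ge p$ colors, with $N$ independent of $G$, so that each set $J$ of $p$
colors induces a graph $G_J$ of tree-width less than $p$. Let $H$ be a
depth-$r$ minor of $G$. Let $H_J$ consist of the edges of $H$ whose links
lie in $G_J$, together with their ends. Then $H_J$ is a minor of $G_J$: as
branch set of $x$, take the component of $c_x$ in $G[B_x\cap V(G_J)]$.
Hence $|E(H_J)|\le(p-1)|V(H)|$. A link has at most $p$ vertices, so every
edge of $H$ lies in some $H_J$. Therefore
$\nabla_r(G)\le(p-1)\binom{N}{p}$.
\end{proof}

\section{Centered colorings from star contractions}
\label{sec:key}

Here is the key lemma.

\begin{lemma}
\label{lem:key}
Let $p\ge2$. Suppose that $G$ has an orientation with indegrees at most $k$
and a $p$-centered coloring $\varphi$ with at most $N$ colors, and that
every depth-$1$ minor of $G$ has a $p$-centered coloring with at most $M$
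colors. Then $G$ has a $(p+1)$-centered coloring with at most $NM^{kN}$
colors.
\end{lemma}

\begin{proof}
The \emph{type} of an arc $(u,v)$ is the pair formed by its number and the
color $\varphi(v)$. There are at most $kN$ types, and at most one arc of
each type enters any vertex. For each type $t$ put
\[
\pi_t(v)=
\begin{cases}
u&\text{if $(u,v)$ is an arc of type $t$,}\\
v&\text{if no arc of type $t$ enters $v$.}
\end{cases}
\]
The vertices moved by $\pi_t$ all have the same color. As $\varphi$ is
proper, their images are not moved. So the arcs of type $t$ form disjoint
stars, and $\pi_t$ contracts each star into its center. Let $G_t$ be the
resulting depth-$1$ minor of $G$, with vertex set $\pi_t(V(G))$. Choose a
$p$-centered coloring $\theta_t$ of $G_t$ with at most $M$ colors, and
color $G$ by
\[
\psi(v)=\Bigl(\varphi(v),\ \bigl(\theta_t(\pi_t(v))\bigr)_t\Bigr).
\]

Let $X$ be a connected set on which $\psi$ takes at most $p$ values. We
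must show that one of them is taken only once. If $\varphi$ takes fewer
than $p$ values on $X$, this holds already for $\varphi$, and hence for
$\psi$. Otherwise, since $\psi$ refines $\varphi$, \emph{the two colorings
divide $X$ into the same $p$ classes.}

As $p\ge2$, some arc $(u,v)$ has both ends in $X$. Let $t$ be its type. The
function $\sigma=\theta_t\circ\pi_t$ is a coordinate of $\psi$, so it is
constant on each class. Moreover $\sigma(u)=\sigma(v)$, although $u$ and
$v$ lie in different classes. Thus $\theta_t$ takes fewer than $p$ values
on the set $\pi_t(X)$, which is connected in $G_t$. Let $z\in\pi_t(X)$ be a
vertex whose color $\theta_t(z)$ is not repeated in $\pi_t(X)$.

Choose a class $K$ on which $\sigma$ equals $\theta_t(z)$. We may assume
that $K$ is not the class of $v$, for in that case the class of $u$ serves
as well. By the choice of $z$, the map $\pi_t$ sends all of $K$ to $z$. But
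$\pi_t$ moves only vertices of color $\varphi(v)$, so it is the identity on
$K$. Hence $K=\{z\}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:core}]
We construct the colorings by induction on $p$, for all classes with
bounded expansion at once. Fact~\ref{fact:deg} settles $p\le2$. Let $p\ge2$
and let $\cC$ have bounded expansion. The induction hypothesis applies to
$\cC$ and, by Fact~\ref{fact:minor}, to $\cC^*$. This gives $N$ and $M$,
and Fact~\ref{fact:deg} gives $k$. Now Lemma~\ref{lem:key} yields the
statement for $p+1$.

The converse follows from Lemmas~\ref{lem:td} and~\ref{lem:tw}.
\end{proof}

\section{Stability under lexicographic products}
\label{sec:lex}

The product $G\bullet K_c$ has vertex set $V(G)\times\{0,\dots,c-1\}$. Two
distinct vertices $(u,i)$ and $(v,j)$ are adjacent when $u=v$ or
$uv\in E(G)$. It is well known that centered colorings pass to this product
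(see for instance \cite{DFMS}), and we now need nothing more.

\begin{corollary}
\label{cor:lex}
If $\cC$ has bounded expansion, then so has
$\cC\bullet K_c=\{G\bullet K_c:G\in\cC\}$, for every $c\ge1$.
\end{corollary}

\begin{proof}
Given a $p$-centered coloring $\varphi$ of $G$, color $(v,j)$ by
$(\varphi(v),j)$. A connected set $X$ with fewer than $p$ colors projects
onto a connected set of $G$ with fewer than $p$ colors. Let $z$ be a vertex
whose color is not repeated in the projection. Then the color of any
$(z,j)\in X$ is not repeated in $X$. So the new coloring is $p$-centered,
and the two directions of Theorem~\ref{thm:core} give the result.
\end{proof}

\section{Transitive fraternal augmentations}
\label{sec:aug}

\begin{definition}
A \emph{$1$-transitive fraternal augmentation} of $\vG$, or
\emph{$1$-augmentation} for short, is a directed graph $\vH\supseteq\vG$ on
the same vertices such that, for distinct $x,y,z$,
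\begin{itemize}
\item $x\to z\to y$ in $\vG$ implies $x\to y$ in $\vH$
(\emph{transitivity});
\item $x\to z\leftarrow y$ in $\vG$ implies $x\to y$ or $y\to x$ in $\vH$
(\emph{fraternity}).
\end{itemize}
It is \emph{tight} if each new arc $(x,y)$ is accounted for by these rules,
that is, if $x\to z\to y$ or $x\to z\leftarrow y$ holds in $\vG$ for some
$z$. A \emph{transitive fraternal augmentation} of $\vG$ is a sequence
$\vG=\vG_1\subseteq\vG_2\subseteq\dotsb$ in which each term after the first
is a $1$-augmentation, not necessarily tight, of the preceding one.
\end{definition}

Every directed graph has tight $1$-augmentations, and they all have the
same underlying graph. The next two statements follow the argument of
\cite[Section~6]{Grad}.

\begin{lemma}
\label{lem:one}
Let $\cC$ have bounded expansion and let $k\ge0$ be an integer. Then the
graphs underlying the tight $1$-augmentations of the directed graphs $\vG$
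with $G\in\cC$ and $\md(\vG)\le k$ form a class with bounded expansion.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:lex} and Fact~\ref{fact:minor}, it suffices to show
that each of these graphs is a depth-$1$ minor of $G\bullet K_{k+1}$. Put
\[
B_x=\{(x,0)\}\cup\{(z,i):(x,z)\text{ is an arc of $\vG$ with number }i\}.
\]
These sets are disjoint, and $(x,0)$ is adjacent to the other vertices of
$B_x$. If $x\to y$ or $x\to z\to y$ in $\vG$, then $B_x$ contains a
neighbor of $(y,0)$. If $x\to z\leftarrow y$, then $B_x$ and $B_y$ contain
two copies of $z$, which are adjacent.
\end{proof}

\begin{corollary}
\label{cor:iter}
If $\cC$ has bounded expansion, then there is a function $F$ such that
every $\vG$ with $G\in\cC$ and $\md(\vG)\le k$ has a transitive fraternal
augmentation with $\md(\vG_i)\le F(k,i)$ for all $i$.
\end{corollary}

\begin{proof}
Fix $k$. Suppose that $\vG_i$ has been constructed for every such $\vG$,
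with $\md(\vG_i)\le k_i$, and that the graphs $G_i$ form a class with
bounded expansion. This holds for $i=1$ with $k_1=k$. Let $G_{i+1}$ be the
graph underlying the tight $1$-augmentations of $\vG_i$. By
Lemma~\ref{lem:one} the graphs $G_{i+1}$ form a class with bounded
expansion, so by Fact~\ref{fact:deg} they have orientations with indegrees
at most some $d_i$. Obtain $\vG_{i+1}$ from $\vG_i$ by adding the arcs
required by transitivity and, for each pair subject to fraternity, the arc
given by this orientation. Its indegrees are at most
$k_{i+1}=k_i+k_i^2+d_i$. Put $F(k,i)=k_i$.
\end{proof}

Conversely, augmentations bound the grad. The claim about paths in the
following proof is of a familiar kind; compare \cite{GKS}.

\begin{lemma}
\label{lem:back}
Every transitive fraternal augmentation of $\vG$ satisfies
$\nabla_r(G)\le\md(\vG_{4r+3})$ for all $r\ge0$.
\end{lemma}

\begin{proof}
Say that $z$ \emph{covers} $a$ in $\vG_j$ if $z=a$ or $z\to a$ in $\vG_j$.
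We claim that every path $P$ of $G$ with $\ell$ edges has a vertex that
covers both ends of $P$ in $\vG_{2\ell+1}$. This is clear for $\ell=0$. For
$\ell\ge1$, let $a,b$ be the ends and let $b'$ be the neighbor of $b$ on
$P$. By induction, some vertex $z$ of $P-b$ covers $a$ and $b'$ in
$\vG_{2\ell-1}$. In that graph we have $z=b'$, or $z\to b'\to b$, or
$z\to b'\leftarrow b$. In each case $z$ and $b$ are adjacent in
$\vG_{2\ell}$. If $z\to b$, then $z$ covers both ends. If $b\to z$, then
$b$ covers both ends in $\vG_{2\ell+1}$, either because $z=a$ or by
transitivity. This proves the claim.

Now let $H$ be a depth-$r$ minor of $G$. For each edge $xy$ of $H$, some
vertex $z$ of its link covers $c_x$ and $c_y$ in $\vG_{4r+3}$. Name the
ends so that $z\in B_x$, and assign to $xy$ the arc $(z,c_y)$. Branch sets
are disjoint, so this arc determines the edge. At most
$\md(\vG_{4r+3})\,|V(H)|$ arcs enter centers, and this number therefore
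bounds $|E(H)|$.
\end{proof}

\section{Conclusion}
\label{sec:cncl}

We can now assemble the full equivalence.

\begin{theorem}[{\cite[Theorem~8.1]{Grad}}]
\label{thm:main}
For a class of graphs $\cC$, the following are equivalent.
\begin{enumerate}
\item $\cC$ has low tree-width colorings.
\item $\cC$ has low tree-depth colorings.
\item Each $\chi_p$ is bounded on $\cC$.
\item For each $p$, the graphs of $\cC$ have $p$-centered colorings with a
bounded number of colors.
\item $\cC$ has bounded expansion.
\item $\cC\bullet K_c$ has bounded expansion for each $c\ge1$.
\item $\nabla_0$ is bounded on $\cC$ and, for each $k$, the graphs
underlying the tight $1$-augmentations of the directed graphs $\vG$ with
$G\in\cC$ and $\md(\vG)\le k$ form a class with bounded expansion.
\item $\nabla_0$ is bounded on $\cC$ and, for some function $F$, every
orientation $\vG$ of a graph of $\cC$ has a transitive fraternal
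augmentation with $\md(\vG_i)\le F(\md(\vG),i)$ for all $i$.
\item For some function $f$, every graph of $\cC$ has an orientation
admitting a transitive fraternal augmentation with $\md(\vG_i)\le f(i)$ for
all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (2) and (3) agree by definition. We have (5)$\Rightarrow$(4) by
Theorem~\ref{thm:core}, (4)$\Rightarrow$(2) by Lemma~\ref{lem:td},
(2)$\Rightarrow$(1) because $\tw\le\td-1$, and (1)$\Rightarrow$(5) by
Lemma~\ref{lem:tw}.

Condition (5) implies (6), (7) and (8), by Corollary~\ref{cor:lex},
Lemma~\ref{lem:one} and Corollary~\ref{cor:iter} respectively. Taking $c=1$
gives (6)$\Rightarrow$(5). Under (7) or (8), Fact~\ref{fact:deg} orients
all graphs of $\cC$ with indegrees at most some fixed $k$. So
(7)$\Rightarrow$(5), since a directed graph is contained in its
augmentations, and (8)$\Rightarrow$(9), with $f(i)=\max_{j\le k}F(j,i)$.
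Finally, (9)$\Rightarrow$(5) by Lemma~\ref{lem:back}.
\end{proof}

The word ``tight'' in (7) and the clause on $\nabla_0$ in (7) and (8) are
not printed in \cite{Grad}, but the equivalence is false without them.
Without tightness, every directed graph is a $1$-augmentation of an
edgeless one, so the class of edgeless graphs would fail (7). Without the
clause on $\nabla_0$, the class of complete graphs would satisfy (7) and
(8). Indeed, if $G=K_n$ and $\md(\vG)\le k$, then $n\le2k+1$. So each class
in (7) is finite, and (8) holds with $F(k,i)=2k$.

The proof pays for its brevity in the number of colors. Iterating
Lemma~\ref{lem:key} gives a bound of tower type in $p$, whereas for fixed
$p$ the arguments of \cite{Grad} and \cite{Zhu} give bounds that are
polynomial in a grad of suitable rank. Theorem~\ref{thm:main} asserts no
particular bound, but those arguments remain the ones to use when the
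number of colors matters.

\end{document}
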